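\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
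\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Exact formulas for vector-valued modular forms]{Exact formulas for vector-valued modular forms of rank four, five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give exact formulas for a free basis of modular forms for every irreducible representation of $\SL_2(\ZZ)$ of rank four or five and every choice of exponents, logarithmic cases included. The $S$-matrix is also found in closed form. The formulas hold in any rank, provided that an element of order six has a simple eigenvalue. They are built from a single series of modular forms of rank two whose coefficients are ratios of Pochhammer symbols. Apart from one family in rank six, this covers all irreducible representations that have no accessory parameters. For an arbitrary irreducible representation of rank $d\geq 3$ we obtain a series of the same shape, with coefficients that are products of matrices of size at most $d/3$.
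\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

Let $\rho$ be an irreducible complex representation of $\Gamma=\SL_2(\ZZ)$ of rank $d$, and let $L$ be a choice of exponents for $\rho$ at the cusp. The holomorphic modular forms for $(\rho,L)$ make up a free module $M(\rho,L)$ over $\CC[E_4,E_6]$, and the aim of this paper is to write down a basis. For $d\leq 3$ this can be done with hypergeometric series \cite{FM2,FM3}. Rank four was taken up by Franc and Mason \cite{FM}. They found the differential equation of a form of minimal weight, and they solved it exactly for tensor products, for symmetric cubes and for representations induced from the subgroup of index two, each with its functorial exponents. These families have dimension at most two in a moduli space of dimension three. For the other representations their solution is recursive, and it identifies $\rho$ only up to an unknown change of basis.

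Let $S$ and $T$ be the standard generators of $\Gamma$ and let $R=ST$. We prove two main results.
\begin{enumerate}
\item[(a)] Suppose that $\rho(R)$ has a simple eigenvalue, as it always does when $d\leq 5$. Theorem \ref{t:main} gives exact formulas for a free basis of $M(\rho,L)$ and for $\rho(S)$. There is no restriction on $d$ or on $L$, and $\rho(T)$ need not be diagonalizable.
\item[(b)] Suppose that $\rho(R)$ has an eigenvalue of multiplicity $r$. Theorem \ref{t:general} gives a formula of the same shape, in which the characteristic polynomial of $L$ is replaced by an $r\times r$ polynomial matrix having it as determinant.
\end{enumerate}

Here is what (a) says when $d=4$ and the generating weights are $k_1$, $k_1+2$, $k_1+4$, $k_1+6$. Let $f_x=q^x(1+O(q))$ be the solution of $(q\,d/dq)^2f=x^2E_4f$. It is a coordinate of a modular form of rank two, and it is given by a Gauss hypergeometric series. If the eigenvalues $\lambda_1,\ldots,\lambda_4$ of $L-\frac{k_1+1}{12}$ are distinct, then the form of minimal weight has coordinates
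\[
 \eta^{2k_1+2}\sum_{m\geq 0}(-432)^m\frac{(2\lambda_j+\frac16)_{2m}}{m!\,(2\lambda_j+m)_m}
 \prod_{l\neq j}\frac{(\lambda_j+\lambda_l)_m}{(1+\lambda_j-\lambda_l)_m}\;f_{\lambda_j+m}
 \qquad(1\leq j\leq 4).
\]
The same series handles the other pattern of weights in rank four. In higher rank the product over $l$ becomes longer, but there is still only one summation.

In each rank the representations in (a) fill out components of the moduli space of dimension $d-1$. With the exception of one family in rank six, every other irreducible representation can be deformed without changing the eigenvalues of $S$, $R$ or $T$ (Proposition \ref{p:range}). Its modular forms therefore cannot be described by those eigenvalues alone. The exceptional family falls under (b) with $r=2$, and we have not reduced it to a scalar series. We also stress that for $r\geq 2$ we prove that the polynomial matrix in (b) exists, but we do not compute it from $\rho$.

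The representations in (a) are rigid local systems, belonging to the even and odd families of Simpson \cite{Simpson}. The differential equations of rank four go back to Goursat \cite{Goursat}. Their monodromy and connection problems are studied in \cite{RV} and \cite{HM}. In any rank, Katz's algorithm \cite{Katz} leads to iterated Euler integrals, and Oshima \cite{Oshima} derives from it multiple series and gamma-product connection coefficients. The number of integrations in that approach grows with $d$. What we add is the single series, its validity for every irreducible pair $(\rho,L)$ in the family, and the resulting description of the whole module and its $S$-matrix. For comparison, the recent paper \cite{GJSK} finds $S$-matrices of modular differential equations by first estimating a connection matrix numerically. For $d\leq5$ the representations were classified by Tuba and Wenzl \cite{TW}, and the generating weights are known \cite{Marks,Gannon,FM4,FM}.

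Several classical ideas enter the proofs. Expansions in series of Gauss functions were used by Erd\'elyi \cite{Erdelyi} for the Heun equation. The equation for $f_x$ is that of Kaneko and Zagier \cite{KZ}, and Lemma \ref{l:contiguity} extends a three-term relation of Kaneko and Koike \cite{KK}. Theorem \ref{t:levelt} is modelled on Levelt's theorem for hypergeometric groups (see \cite{BH}), and the operator \eqref{eq:Sop} is a Demazure--Lusztig operator of rank one \cite{Lusztig}.

\section{Vector-valued modular forms}
\label{s:vvmfs}

Write $\ee(x)=e^{2\pi ix}$, $q^x=\ee(x\tau)$, $\zeta=\ee(1/3)$, $\xi=\ee(1/6)$ and
\[
 T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=ST.
\]
An odd representation of $\Gamma$ is the same thing as a pair of matrices satisfying $\rho(S)^2=\rho(R)^3=-1$. A \emph{choice of exponents} for $\rho\colon\Gamma\to\GL(V)$ is a matrix $L$ with $\rho(T)=\ee(L)$. The characters of $\Gamma$ are the powers of the character $\chi$ of $\eta^2$, for which $\chi(T)=\ee(1/12)$, $\chi(S)=-i$ and $\chi(R)=\xi^{-1}$. In particular $12\Tr(L)\in\ZZ$.

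We shall need to allow poles on the orbit $\Gamma\zeta$, where $E_4$ has its simple zeros.

\begin{dfn}
A \emph{meromorphic form} of weight $k$ for $(\rho,L)$ is a meromorphic function $F\colon\uhp\to V$, holomorphic away from $\Gamma\zeta$, such that $F|_k\gamma=\rho(\gamma)F$ for all $\gamma\in\Gamma$ and $q^{-L}F$ is holomorphic at $q=0$. The value of $q^{-L}F$ at $q=0$ is the \emph{leading coefficient} of $F$.
\end{dfn}

The forms without poles make up a finite dimensional space $M_k(\rho,L)$, and $M(\rho,L)=\bigoplus_kM_k(\rho,L)$ is a free module of rank $d$ over $M(1)=\CC[E_4,E_6]$; see \cite{CF}. If $\rho$ is irreducible, then the coordinates of a nonzero meromorphic form are linearly independent over $\CC$, because its values span a subrepresentation. For $a\in\ZZ$ we have
\begin{equation}
\label{eq:twist}
 M(\rho,L)=\eta^{2a}M\left(\rho\otimes\chi^{-a},L-\tfrac a{12}\right).
\end{equation}

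The modular derivative is $D=q\frac d{dq}-\frac k{12}E_2$ in weight $k$. It commutes with the slash action and with multiplication by powers of $\eta$, and $DE_4=-\frac13E_6$, $DE_6=-\frac12E_4^2$. On functions of weight $k\equiv\pm1\pmod 6$ define
\[
 \delta=\begin{cases}D&k\equiv-1\pmod6,\\ E_4^{-1}D&k\equiv1\pmod 6.\end{cases}
\]
For $a\in6\ZZ$ this operator exchanges the weights $a-1$ and $a+1$. It raises the order of a pole at $\zeta$ by exactly one in the first case and by exactly two in the second.

Consider pairs $G=(G_-,G_+)$ of functions of weights $a-1$ and $a+1$. A single function of one of these weights is regarded as a pair with the other entry zero, and is called \emph{homogeneous}. Put
\begin{gather*}
 \Theta G=\left(\tfrac{a-1}{12}G_-+\delta G_+,\ \delta G_-+\tfrac{a+1}{12}G_+\right),\\
 \pi_-G=E_6G_-+E_4G_+,\qquad \pi_+G=E_4^2G_-+E_6G_+.
\end{gather*}
Thus $\Theta=\delta+\frac k{12}$ on homogeneous elements of weight $k$. We identify the signs $\pm$ with $\pm1$, so that $\pi_\veps G$ has weight $a+6+\veps$. The Leibniz rule gives
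\begin{align*}
 \delta\pi_-G&=E_4^2\left(\delta G_+-\tfrac12G_-\right)+E_6\left(\delta G_--\tfrac13G_+\right),\\
 \delta\pi_+G&=E_6\left(\delta G_+-\tfrac23G_-\right)+E_4\left(\delta G_--\tfrac12G_+\right),
\end{align*}
which we record as
\begin{equation}
\label{eq:intertwine}
 \delta\,\pi_\veps G=\pi_{-\veps}\left(\Theta-\tfrac{a+6+\veps}{12}\right)G.
\end{equation}

\section{Modular forms of rank two}
\label{s:rank2}

Let $K=1728\Delta/E_4^3$, and let
\[
 \Omega=\{\tau\in\uhp: |\tau-m|>1\text{ for all }m\in\ZZ\}.
\]
This region is simply connected, and on it $K$ omits $0$ and $[1,\infty]$. For $\kappa=\pm1$ define a function of weight $\kappa$ on $\Omega$ by
\begin{equation}
\label{eq:f}
 f_x^\kappa=\eta^{2\kappa}\left(\frac K{1728}\right)^{x-\frac\kappa{12}}
 {}_2F_1\left(x-\tfrac\kappa{12},\,x+\tfrac12+\tfrac\kappa{12};\,2x+1;\,K\right),
\end{equation}
with the branch asymptotic to $q^x$. The quotient $f_x^\kappa/\Gamma(2x+1)$ is entire in $x$.

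The function $f_x^-$ is the hypergeometric solution of $D^2f=(x^2-\frac1{144})E_4f$; see \cite{KZ,FM2}. In weight $-1$ this equation is $(q\,d/dq)^2f=x^2E_4f$. Differentiating \eqref{eq:f}, using $q\,dK/dq=KE_6/E_4$ and Euler's transformation of ${}_2F_1$, gives $Df_x^-=(x+\frac1{12})f_x^+$. Hence
\begin{equation}
\label{eq:KZ}
 \delta f_x^\kappa=\left(x-\tfrac\kappa{12}\right)f_x^{-\kappa},\qquad
 \delta^2f_x^\kappa=\left(x^2-\tfrac1{144}\right)f_x^\kappa,
\end{equation}
and
\begin{equation}
\label{eq:qexp}
 f_x^-=q^x\left(1+\tfrac{240x^2}{2x+1}q+\cdots\right),\qquad
 f_x^+=q^x\left(1+\tfrac{240x^2+240x-24}{2x+1}q+\cdots\right).
\end{equation}
For $2x\notin\ZZ$, the second equation in \eqref{eq:KZ} has no other solution of the form $q^x(1+O(q))$.

The next lemma is the source of all our formulas. It exhibits differential operators of arbitrary order that send $f_x^\kappa$ to a sum of only two terms.

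\begin{lem}
\label{l:contiguity}
For every polynomial $Q$ and all signs $\kappa$, $\veps$,
\[
 \eta^{-12}\pi_\veps Q(\Theta)f_x^\kappa=Q(x)f^\veps_{x-\frac12}
 -1728\,\kappa\veps\,\frac{(x-\frac\kappa{12})(x+\frac12+\frac\veps{12})}{2x(2x+1)}\,Q(-x)f^\veps_{x+\frac12}.
\]
\end{lem}
\begin{proof}
We may assume $2x\notin\ZZ$. By \eqref{eq:KZ} the pairs
\[
 g=\left((x-\tfrac1{12})f_x^-,\ (x+\tfrac1{12})f_x^+\right),\qquad g'=(f_x^-,\,-f_x^+)
\]
satisfy $\Theta g=xg$ and $\Theta g'=-xg'$. By \eqref{eq:intertwine}, the functions $\eta^{-12}\pi_\veps g$ and $\eta^{-12}\pi_\veps g'$ are eigenfunctions of $\delta^2$ with eigenvalues $(x-\frac12)^2-\frac1{144}$ and $(x+\frac12)^2-\frac1{144}$. Their first terms are found from \eqref{eq:qexp}, and it follows that
\[
 \eta^{-12}\pi_\veps g=2xf^\veps_{x-\frac12},\qquad
 \eta^{-12}\pi_\veps g'=1728\,\veps\,\frac{x+\frac12+\frac\veps{12}}{2x+1}f^\veps_{x+\frac12}.
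\]
Now use $2xf_x^\kappa=g-\kappa(x-\frac\kappa{12})g'$.
\end{proof}

For the rest of this section put $\alpha=-\kappa/12$. The equations \eqref{eq:KZ} are nonsingular at $\tau=i$, so $f_x^\kappa$ continues analytically to a neighbourhood of $i$.

\begin{lem}
\label{l:S2}
Let $\Phi_x=1728^x\,\Gamma(x+\alpha)\Gamma(x+\frac12-\alpha)f_x^\kappa/\Gamma(2x+1)$. Near $\tau=i$,
\[
 \Phi_x|_\kappa S=\frac{\Phi_x-(1+2\kappa\sin2\pi x)\Phi_{-x}}{2i\sin2\pi x}.
\]
\end{lem}
\begin{proof}
Gauss's connection formula at $K=1$ gives $\Phi_x=\sqrt\pi\,(b(x)Y_0-2Y_1)$, where
\[
 b(x)=\frac{\Gamma(x+\alpha)\Gamma(x+\frac12-\alpha)}{\Gamma(x+1-\alpha)\Gamma(x+\frac12+\alpha)}.
\]
Here $Y_m$ is the solution of the second equation in \eqref{eq:KZ} that equals $\eta^{2\kappa}(K/1728)^\alpha(1-K)^{m/2}$ times a power series in $1-K$ with constant term $1$. Both $Y_m$ depend only on $x^2$. As $S$ changes the sign of the local coordinate $\sqrt{1-K}$ at $i$, we have $Y_0|_\kappa S=-i\kappa Y_0$ and $Y_1|_\kappa S=i\kappa Y_1$.

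By the reflection formula for the gamma function, $b(x)$ is $1+2\kappa\sin2\pi x$ times an even function of $x$. After rescaling the $Y_m$ by even functions we can therefore write
\[
 \Phi_{\pm x}=(1\pm2\kappa\sin2\pi x)Y_0+Y_1.
\]
Both sides of the asserted identity now equal $-i\kappa\left((1+2\kappa\sin2\pi x)Y_0-Y_1\right)$.
\end{proof}

We also need two estimates. On $\Omega$ let $w=\sqrt{1-K}$ with $\re w>0$, and put $z=|1-w|/|1+w|$. Note that $z<1$.

\begin{lem}
\label{l:estimates}
Let $\psi_x^\kappa=1728^x\,\Gamma(x+\frac5{12})\Gamma(x+\frac7{12})f_x^\kappa/\Gamma(2x+1)$.
\begin{enumerate}
\item For fixed $\tau=iy$ with $y>1$, we have $\psi_x^\kappa=O(z^{\re x})$ on $\re x\geq0$. If $\im x$ is kept bounded, the same estimate holds uniformly on compact subsets of $\Omega$.
\item There is an $S$-stable disc $B$ around $i$ on which $\psi_x^\kappa=O(e^{|x|})$ uniformly for $x\in i\RR$.
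\end{enumerate}
\end{lem}
\begin{proof}
Euler's integral reads
\[
 \psi_x^\kappa=\eta^{2\kappa}\left(\tfrac K{1728}\right)^\alpha\int_0^1\left(\frac{Ku(1-u)}{1-Ku}\right)^xu^{-\frac12-\alpha}(1-u)^{-\frac12+\alpha}(1-Ku)^{-\alpha}\,du.
\]
By continuation from $w>0$ we may integrate along the arc $u=v/(v+w)$, $0<v<\infty$. On this arc
\[
 \frac{Ku(1-u)}{1-Ku}=\frac{1-w^2}{w\,(w+w^{-1}+v+v^{-1})}.
\]
Since $\re(w+w^{-1})>0$, the modulus is largest at $v=1$, where it is $z$. The argument is bounded, and it is zero when $\tau=iy$. This proves (1).

By \eqref{eq:KZ}, the vector $(\psi_x^-,\psi_x^+)$ satisfies a first order linear system whose matrix has norm at most $C(1+|x|)$ on a fixed neighbourhood of $i$. Inside it take a hyperbolic disc $B$ centred at $i$ of Euclidean diameter less than $1/C$. By (1) the vector is bounded for $x\in i\RR$ at a point $iy\in B$ with $y>1$. Gronwall's inequality gives (2).
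\end{proof}

\section{Representations with a simple eigenvalue}
\label{s:reps}

We first explain which representations satisfy our hypothesis. Part (2) of the following proposition is a case of Simpson's list \cite{Simpson}.

\begin{prop}
\label{p:range}
Let $\rho$ be irreducible of rank $d$, and suppose that $\rho(R)$ has no simple eigenvalue.
\begin{enumerate}
\item We have $d\geq6$.
\item Either $d=6$ and the eigenvalues of $\rho(S)$ and $\rho(R)$ have multiplicities $(4,2)$ and $(2,2,2)$, or else $\rho$ lies in a family of dimension at least two of nonisomorphic irreducible representations on which the eigenvalues of $S$, $R$ and $T$ are constant.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\rho(R)^3$ is scalar, $\rho(R)$ has at most three eigenvalues. Suppose that it has at most two. After a twist, $\rho$ is odd and $R+R^{-1}$ acts as $1$. This says that $ST-T^{-1}S$ acts as $1$. If $v$ is an eigenvector of $T$, then $v$ and $Sv$ span a subrepresentation, so $d\leq2$. In rank at most two the eigenvalues of $\rho(R)$ are simple. Under our hypothesis there are therefore three eigenvalues, of multiplicities $r_1,r_2,r_3\geq2$. This proves (1).

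Let $b\leq d-b$ be the multiplicities for $\rho(S)$. As $\rho(S)$ and $\rho(R)$ have no common eigenvector, $r_j\leq b$. Summing $(r_j-2)(b-r_j)\geq0$ gives $\sum r_j^2\leq(b+2)d-6b$. The irreducible pairs form an open subset of the product of the conjugacy classes of $\rho(S)$ and $\rho(R)$, and $\PGL_d$ acts freely on it. The quotient has dimension
\[
 1+2b(d-b)-\sum r_j^2\ \geq\ (d-1)+2+(b-3)(d-2b).
\]
The determinant of $T$ is constant on the quotient, so fixing the characteristic polynomial of $T$ imposes at most $d-1$ conditions. This proves (2) if $b\geq3$. If $b=2$, then every $r_j$ is $2$ and we are in the exceptional case.
\end{proof}

We now construct the representations for which $-1$ is a simple eigenvalue of $\rho(R)$. Fix $d\geq1$ and a sign $\kappa$, and set
\begin{equation}
\label{eq:params}
 \veps=(-1)^{d-1}\kappa,\qquad\alpha=-\frac\kappa{12},\qquad\beta=\frac12+\frac\veps{12}.
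\end{equation}
With $t=\ee(x)$, put
\begin{equation}
\label{eq:s}
 s(x)=-4\kappa\sin\pi(x+\alpha)\sin\pi(x+\beta)=
 \begin{cases}i\kappa t+1-i\kappa t^{-1}&d\text{ odd},\\ \xi^\kappa t+\xi^{-\kappa}t^{-1}&d\text{ even}.\end{cases}
\end{equation}
Write $s_\pm$ for the coefficient of $t^{\pm1}$ in $s$. Let $\cA$ be the span of the functions $t^k=\ee(kx)$ with $k\in\frac{d-1}2+\ZZ$, and define
\begin{equation}
\label{eq:Sop}
 (\sS\phi)(x)=\frac{\phi(x)-s(x)\phi(-x)}{2i\sin2\pi x}\qquad(\phi\in\cA).
\end{equation}
The numerator vanishes at $x=0$ and $x=\frac12$, so $\sS$ preserves $\cA$. Using $s(x)s(-x)=1+(t-t^{-1})^2$ one checks that
\begin{equation}
\label{eq:hecke}
 \sS^2=-1,\qquad \sS t-t^{-1}\sS=1.
\end{equation}
Thus $\sR=\sS t$ satisfies $\sR^2-\sR+1=0$.

Let $\cA_m$ be the span of the first $m$ terms of the sequence $1,t^{-1},t,t^{-2},\ldots$ if $d$ is odd, and of $t^{-1/2},t^{1/2},t^{-3/2},\ldots$ if $d$ is even. In particular $\cA_d$ is spanned by the $t^k$ with $|k|\leq\frac{d-1}2$. Let $A_m=\sS$ if $m\equiv d\pmod2$, and $A_m=\sR$ otherwise. For $k>0$ we have $\sS t^k\equiv s_-t^{-k}$ and $\sS t^{-k}\equiv-s_+t^k$ modulo the $t^l$ with $|l|<k$. Consequently
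\begin{equation}
\label{eq:flag}
 \cA_m\text{ is stable under }A_m\text{ but not under }A_{m+1}\qquad(m\geq1),
\end{equation}
and $A_1$ acts on $\cA_1$ by $s_-$.

For $\lambda\in\CC^d$ let $\Pi=\prod_j(t-\ee(\lambda_j))$. Let $\sT$ be the operator on $\cA_d\cong\cA/\Pi\cA$ given by multiplication by $t$. It is a companion matrix, and on $\cA_{d-1}$ it is ordinary multiplication by $t$.

\begin{dfn}
A point $\lambda\in\CC^d$ is \emph{admissible} if none of the numbers $\lambda_j+\alpha$, $\lambda_j+\beta$ and $\lambda_j+\lambda_l$ with $j\neq l$ is an integer.
\end{dfn}

\begin{thm}
\label{t:levelt}
Suppose that $\lambda$ is admissible and
\begin{equation}
\label{eq:trace}
 \sum_j\lambda_j\equiv\frac{\kappa-7\veps}{24}\pmod\ZZ.
\end{equation}
Then the transposes of $\sS$ and $\sT$ define an irreducible odd representation $\rho_{\kappa,\lambda}$ of $\Gamma$ on $\cA_d^*$, in which $-1$ is a simple eigenvalue of $R$.

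Conversely, let $\rho$ be irreducible of rank $d$, let $-1$ be a simple eigenvalue of $\rho(R)$, and let $\ee(\lambda_1),\ldots,\ee(\lambda_d)$ be the eigenvalues of $\rho(T)$. Then there is a sign $\kappa$ for which $\lambda$ is admissible, \eqref{eq:trace} holds, and $\rho\cong\rho_{\kappa,\lambda}$.
\end{thm}
\begin{proof}
Since $ST$ and $TS$ are conjugate, transposing the images of both $S$ and $T$ takes representations to representations. It preserves irreducibility and the eigenvalues of $R$. We may therefore ignore the transposes.

\emph{The trace condition.} Let $\lambda$ be arbitrary. The operator $\sS\sT$ agrees with $\sR$ on $\cA_{d-1}$, where it is diagonalizable with eigenvalues among $\xi^{\pm1}$. By \eqref{eq:flag}, $A_m$ is not scalar on $\cA_m/\cA_{m-2}$, so it has determinant $1$ there. Hence the determinants of $\sS$ on $\cA_d$ and of $\sR$ on $\cA_{d-1}$ are $s_-$ and $1$ for odd $d$, and $1$ and $s_-$ for even $d$. The remaining eigenvalue of $\sS\sT$ is thus $-i\kappa\,\ee(\sum\lambda_j)$ or $\xi^\kappa\ee(\sum\lambda_j)$, respectively. It equals $-1$ exactly when \eqref{eq:trace} holds. In that case $(\sS\sT)^3=-1$, and we have a representation.

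\emph{Irreducibility.} Let $\lambda$ be admissible, and let $U$ be a proper nonzero subrepresentation. The eigenvalue $-1$ of $R$ is missing from $U$ or from $\cA_d/U$. In the first case $U\subseteq\cA_{d-1}$, so $U$ is stable under ordinary multiplication by $t$. This is impossible.

In the second case the relations \eqref{eq:hecke} hold on $\cA_d/U$. The projection $\cA\to\cA_d/U$ commutes with $t$, and it commutes with $\sS$ on $\cA_d$. By \eqref{eq:hecke} it commutes with $\sS$ everywhere. Its kernel $\Pi_1\cA$, where $\Pi_1$ divides $\Pi$, is thus stable under $\sS$. If $\ee(\lambda_j)\neq\pm1$ is a root of $\Pi_1$, then \eqref{eq:Sop} shows that $s(\lambda_j)=0$ or that $\ee(-\lambda_j)$ is also a root. Admissibility excludes both, and it excludes multiple roots at $\pm1$. So $T=T^{-1}$ on $\cA_d/U$. Taking the trace of $ST-T^{-1}S=1$ gives a contradiction.

\emph{The converse.} By Schur's lemma $\rho$ is odd. Let $A_m$ now denote $\rho(S)$ or $\rho(R)$, by the same parity rule as before. Put $U_d=V$ and $U_{d-1}=\ker(\rho(R)^2-\rho(R)+1)$, and for $m=d,\ldots,2$ put
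\[
 U_{m-2}=U_{m-1}\cap A_mU_{m-1}.
\]
We claim that $U_m$ has dimension $m$ and is stable under $A_m$. Assume this for $m$ and $m-1$. Since $A_m$ satisfies a quadratic equation on $U_m$, the space $U_{m-2}$ is stable under $A_m=A_{m-2}$. The hyperplanes $U_{m-1}$ and $A_mU_{m-1}$ of $U_m$ are distinct by irreducibility. This proves the claim.

Choose $u_1$ spanning $U_1$ and put $u_m=A_mu_{m-1}$. Since $U_{m-2}$ is stable under $A_m$ and $U_{m-1}$ is not, $u_m$ lies in $U_m\setminus U_{m-1}$. In the basis $u_1,\ldots,u_d$, the quadratic equations determine $\rho(S)$ and $\rho(R)|_{U_{d-1}}$ once the eigenvalue of $A_1$ on $u_1$ is known. That eigenvalue equals $s_-$ for one choice of $\kappa$. By \eqref{eq:flag} the same construction applies to the flag $(\cA_m)$. We obtain an isomorphism $V\cong\cA_d$ taking $\rho(S)$ to $\sS$, $U_{d-1}$ to $\cA_{d-1}$, and $\rho(R)|_{U_{d-1}}$ to $\sR$. Then $\rho(T)$ is multiplication by $t$ on $\cA_{d-1}$ and has characteristic polynomial $\Pi$, so it is $\sT$. The first step gives \eqref{eq:trace}.

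Finally, suppose that $\lambda$ is not admissible. If $s(\lambda_j)=0$, let $\Pi_1=t-\ee(\lambda_j)$. If $\lambda_j+\lambda_l\in\ZZ$, let $\Pi_1=(t-\ee(\lambda_j))(t-\ee(\lambda_l))$, which is $t$ times an even function. In both cases $\Pi_1\cA$ is stable under $\sS$ by \eqref{eq:Sop}. Then $\cA/\Pi_1\cA$ is a nonzero quotient of $\rho$ on which $-1$ is not an eigenvalue of $R$. This contradicts irreducibility.
\end{proof}

\section{The differential equation and its solutions}
\label{s:barnes}

Keep the notation \eqref{eq:params}. In this section $\lambda$ ranges over the set $\cU\subseteq\CC^d$ of admissible points, which is open and connected. We do not impose \eqref{eq:trace}. Let $P(x)=\prod_j(x-\lambda_j)$, and consider the operator
\[
 \cL=\pi_\veps P(\Theta)
\]
on functions $y$ of weight $\kappa$. We have $\delta^ly=(\Theta-\frac\kappa{12})(\Theta+\frac\kappa{12})(\Theta-\frac\kappa{12})\cdots y$, with $l$ factors, and $\delta^{d-1}y$ has weight $\veps$. Expanding $P$ in these products gives
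\begin{equation}
\label{eq:MLDE}
 \cL=(E_4D+pE_6)\delta^{d-1}+\sum_{l<d-1}h_l\delta^l,\qquad p=\frac{\kappa+\veps}{24}-\sum_j\lambda_j,
\end{equation}
where each $h_l$ is a constant multiple of $E_4$, $E_6$ or $E_4^2$.

The equation $\cL y=0$ has order $d$ and is nonsingular on $\uhp\setminus\Gamma\zeta$. At $q=0$ it has a regular singularity with indicial polynomial $P$. The singularity at $\zeta$ is regular too. Indeed, $\delta^l$ is $(\tau-\zeta)^{-e_l}$ times a polynomial of degree $l$ in $(\tau-\zeta)\frac d{d\tau}$ with holomorphic coefficients and invertible leading coefficient, where $e_l$ increases with $l$. The term $E_4D\delta^{d-1}$ has the same form, with degree $d$ and exponent $e_{d-1}$.

Define
\[
 c(x)=1728^x\,\frac{\Gamma(x+\alpha)\Gamma(x+\beta)}{\Gamma(2x)}\prod_{j=1}^d\Gamma(\lambda_j+x)\Gamma(\lambda_j-x)
\]
and $\Lambda=\bigcup_j(\lambda_j+\ZZ_{\geq0})$. If no $2\lambda_j$ lies in $\ZZ_{\leq0}$, put
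\begin{equation}
\label{eq:I}
 I(\phi)=-\sum_{x_0\in\Lambda}\Res_{x=x_0}\ c(x)\phi(x)f_x^\kappa\qquad(\phi\in\cA).
\end{equation}
At points of $\Lambda$, the poles of $c(x)f_x^\kappa$ come only from the factors $\Gamma(\lambda_j-x)$. Since $\phi(x+1)=(-1)^{d-1}\phi(x)$, we have
\begin{equation}
\label{eq:ratio}
 \frac{(c\phi)(x+1)}{(c\phi)(x)}=-1728\,\frac{(x+\alpha)(x+\beta)}{2x(2x+1)}\prod_j\frac{x+\lambda_j}{x+1-\lambda_j}.
\end{equation}
Suppose that $\lambda_j$ is not congruent modulo $\ZZ$ to any other $\lambda_l$. By \eqref{eq:ratio}, the points of $\lambda_j+\ZZ_{\geq0}$ then contribute $\gamma_j\phi(\lambda_j)y_j$ to \eqref{eq:I}, where
\begin{align}
\label{eq:gamma}
 \gamma_j&=1728^{\lambda_j}\,\Gamma(\lambda_j+\alpha)\Gamma(\lambda_j+\beta)\prod_{l\neq j}\Gamma(\lambda_l+\lambda_j)\Gamma(\lambda_l-\lambda_j),\\
\label{eq:y}
 y_j&=\sum_{m\geq0}(-1728)^m\frac{(\lambda_j+\alpha)_m(\lambda_j+\beta)_m}{m!\,(2\lambda_j+m)_m}
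 \prod_{l\neq j}\frac{(\lambda_j+\lambda_l)_m}{(1+\lambda_j-\lambda_l)_m}\;f^\kappa_{\lambda_j+m}.
\end{align}

\begin{prop}
\label{p:solutions}
The series \eqref{eq:I} converges locally uniformly on $\Omega$ and extends to a holomorphic function on $\cU\times\Omega$. It satisfies
\[
 \cL I(\phi)=0,\qquad I(\phi)|_\kappa T=I(t\phi),\qquad I(\Pi\phi)=0.
\]
Where $2\lambda_j\in\ZZ_{\leq0}$, the function $y_j$ has a removable singularity in $\lambda$, and the contribution of $\lambda_j$ is still $\gamma_j\phi(\lambda_j)y_j$.
\end{prop}
\begin{proof}
The reflection formula and Stirling's formula give, for $\re x\geq0$ and $|x|$ large,
\begin{equation}
\label{eq:bound}
 |c(x)f_x^\kappa|\leq\frac{C|x|^C\,|\psi_x^\kappa|}{\prod_j|\sin\pi(x-\lambda_j)|},
\end{equation}
locally uniformly in $\lambda$. Write the residues as integrals over circles of a fixed small radius. The same circles serve for all nearby $\lambda$. So Lemma \ref{l:estimates}(1) gives convergence, as well as holomorphy in $\lambda$ wherever no $2\lambda_j$ lies in $\ZZ_{\leq0}$.

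We have $f_x^\kappa|_\kappa T=tf_x^\kappa$, and the zeros of $\Pi$ cancel the poles in $\Lambda$. This proves the last two identities. For the first, Lemma \ref{l:contiguity} and \eqref{eq:ratio} give
\[
 \eta^{-12}\cL\left(c(x)\phi(x)f_x^\kappa\right)=h(x)-h(x+1),\qquad h(x)=c(x)\phi(x)P(x)f^\veps_{x-\frac12}.
\]
Now $P(x)\prod_j\Gamma(\lambda_j-x)=\pm\prod_j\Gamma(\lambda_j+1-x)$, and $f^\veps_{x-1/2}/\Gamma(2x)$ is entire. Hence the poles of $h$ in $\Lambda$ all lie in $\Lambda+1$, and the residues of $h(x)$ and $h(x+1)$ over $\Lambda$ cancel. They do so separately in each class modulo $\ZZ$.

In particular $y_j$ is the Frobenius solution $q^{\lambda_j}(1+O(q))$ of $\cL y=0$. This solution and $\gamma_j$ are holomorphic in $\lambda\in\cU$ as long as $\lambda_j$ is incongruent to the other $\lambda_l$. By admissibility that is so whenever $2\lambda_j\in\ZZ$. This gives the extension to $\cU$, and the identities persist by continuity.
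\end{proof}

As a solution of $\cL y=0$, the function $I(\phi)$ continues to the disc $B$ of Lemma \ref{l:estimates}, and the continuation is holomorphic in $\lambda$.

\begin{prop}
\label{p:S}
For $\phi\in\cA_d$ we have $I(\phi)|_\kappa S=I(\sS\phi)$ on $B$.
\end{prop}
\begin{proof}
Since $\cU$ is connected and $\sS$ does not depend on $\lambda$, we may assume that $\re\lambda_j>1$ for all $j$. The poles of $c(x)f_x^\kappa$ in $\re x\geq0$ then lie in $\Lambda$, except for a simple pole at $x=\frac1{12}$ when $\kappa=1$. Note that $f^+_{1/12}=\eta^2$.

For $\phi\in\cA_d$ we have $\phi(x)=O(e^{\pi(d-1)|\im x|})$. By \eqref{eq:bound}, away from the poles,
\[
 c(x)\phi(x)f_x^\kappa=O\left(|x|^Ce^{-\pi|\im x|}|\psi_x^\kappa|\right).
\]
For $\tau=iy$ with $y>1$, Lemma \ref{l:estimates}(1) lets us move a vertical line of integration to the right, and we obtain
\begin{equation}
\label{eq:barnes}
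 I(\phi)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}c(x)\phi(x)f_x^\kappa\,dx+c_0\,\phi(\tfrac1{12})\,\eta^2.
\end{equation}
Here $c_0$ is independent of $\phi$, and it is zero if $\kappa=-1$. By Lemma \ref{l:estimates}(2) the integral converges uniformly on $B$, so \eqref{eq:barnes} holds there.

Let $g(x)=\Gamma(x+\beta)/\Gamma(x+\frac12-\alpha)$. Then $c(x)f_x^\kappa$ is $g(x)\Phi_x$ times an odd function of $x$. Moreover
\[
 s(x)=(1-2\kappa\sin2\pi x)\,g(-x)/g(x).
\]
For odd $d$ this is clear, as $g=1$. For even $d$ we have $\frac12-\alpha=1-\beta$, and the identity follows from $g(-x)/g(x)=\sin\pi(\beta+x)/\sin\pi(\beta-x)$ and $1-2\kappa\sin2\pi x=-4\kappa\sin\pi(x+\alpha)\sin\pi(\beta-x)$. Lemma \ref{l:S2} therefore becomes
\[
 c(x)f_x^\kappa|_\kappa S=\frac{c(x)f_x^\kappa+s(-x)c(-x)f^\kappa_{-x}}{2i\sin2\pi x}.
\]
Multiply by $\phi(x)$ and integrate. The two terms can be integrated separately because $c(0)=0$. Replacing $x$ by $-x$ in the second gives the integral in \eqref{eq:barnes} with $\sS\phi$ in place of $\phi$.

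If $\kappa=1$ then $s(\frac1{12})=0$, so $(\sS\phi)(\frac1{12})=-i\phi(\frac1{12})$. Since $\eta^2|_1S=-i\eta^2$, the last term of \eqref{eq:barnes} transforms in the same way.
\end{proof}

\section{Free bases}
\label{s:bases}

\begin{dfn}
A pair $(\rho,L)$ of rank $d$ is \emph{normalized} if $\rho$ is irreducible, $-1$ is a simple eigenvalue of $\rho(R)$, and $0<2\Tr(L)\leq d$.
\end{dfn}

Let $\rho$ be irreducible, let $\omega$ be a simple eigenvalue of $\rho(R)$, and let $L$ be any choice of exponents. The condition $\omega\xi^a=-1$ determines $a$ modulo $6$, and changing $a$ by $6$ changes $2\Tr(L-\frac a{12})$ by $d$. So $(\rho\otimes\chi^{-a},L-\frac a{12})$ is normalized for exactly one such $a$. By \eqref{eq:twist} it is enough to treat normalized pairs.

\begin{thm}
\label{t:main}
Let $(\rho,L)$ be normalized of rank $d$, and let $P(x)=\prod_j(x-\lambda_j)$ be the characteristic polynomial of $L$. Put
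\[
 n=\lfloor d-2\Tr(L)\rfloor,\qquad\kappa=(-1)^{n+1},
\]
and define $\veps$, $\alpha$, $\beta$ and $s$ by \eqref{eq:params} and \eqref{eq:s}.
\begin{enumerate}
\item The point $\lambda$ is admissible and $\rho\cong\rho_{\kappa,\lambda}$. Under this isomorphism, the $\cA_d^*$-valued function $F\colon\phi\mapsto I(\phi)$ of \eqref{eq:I} extends from $\Omega$ to a nonzero meromorphic form of weight $\kappa$ for $(\rho,L)$.
\item If the $\lambda_j$ are distinct, then there is a basis in which $L=\diag(\lambda_j)$, the coordinates of $F$ are the series $y_j$ of \eqref{eq:y}, and
\[
 \rho(S)_{jl}=\frac{\gamma_l}{\gamma_j}\cdot\frac{\phi_j(x)-s(x)\phi_j(-x)}{2i\sin2\pi x}\bigg|_{x=\lambda_l},\qquad
 \phi_j(x)=\prod_{m\neq j}\frac{\sin\pi(x-\lambda_m)}{\sin\pi(\lambda_j-\lambda_m)},
\]
with $\gamma_j$ as in \eqref{eq:gamma}. If $2\lambda_j\in\ZZ_{\leq0}$, then $y_j$ is understood as a limit in $\lambda_j$.
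\item Let $\veps_l=(-1)^{n+l}$ and $Q_d=P$, and let $Q_l$ be the quotient in the division with remainder of $Q_{l+1}$ by $x-\frac{6+\veps_l}{12}$. Then the forms
\[
 F_l=\begin{cases}\delta^lF&0\leq l<n,\\ E_4\,\delta^nF&l=n,\\ \pi_{\veps_l}Q_l(\Theta)F&n<l<d\end{cases}
\]
are a free basis for $M(\rho,L)$ over $M(1)$. The weight of $F_n$ is $3$, the weights of $F_{n-1},F_{n-2},\ldots$ are $1,-1,1,-1,\ldots$, and those of $F_{n+1},F_{n+2},\ldots$ are $5,7,5,7,\ldots$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\kappa$ at first be the sign given by Theorem \ref{t:levelt}, and write $\Tr(L)=\frac{\kappa-7\veps}{24}-h$ with $h\in\ZZ$. Then
\[
 d-2\Tr(L)=\left(d+2h+\tfrac{\veps-1}2\right)+\left(\tfrac12-\tfrac{\kappa-\veps}{12}\right),
\]
and the first bracket is the integer part $n$. Hence $\veps=(-1)^{n+d}$ and $\kappa=(-1)^{n+1}$, as in the statement, and
\begin{equation}
\label{eq:12tr}
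 12\Tr(L)=6(d-n)-3+\tfrac{\kappa-\veps}2.
\end{equation}
The normalization gives $0\leq n\leq d-1$. Since the eigenspaces of the companion matrix $\sT$ are lines, eigenvalues of $L$ that are congruent modulo $\ZZ$ are equal.

We prove (1). By Propositions \ref{p:solutions} and \ref{p:S}, we have $F|_\kappa T=\rho(T)F$ on $\Omega$ and $F|_\kappa S=\rho(S)F$ on $B$. The translates of the arc of the unit circle from $\zeta$ to $\zeta+1$ form a tree with vertex set $\Gamma\zeta$. The components of its complement are the regions $\gamma\Omega$ with $\gamma\in\Gamma/\langle-1,T\rangle$. Define $F$ on each of them by the transformation law. The functions on $\Omega$ and $S\Omega$ solve $\cL y=0$, which is nonsingular along the open arc between these regions. They continue one another at $i$, and hence along the whole open arc. As $\Gamma$ is transitive on the edges of the tree, $F$ is holomorphic on $\uhp\setminus\Gamma\zeta$. It is meromorphic at $\Gamma\zeta$, being a single-valued solution at a regular singularity.

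The component of $F$ in the generalized eigenspace of $L$ for $\lambda_j$ is the contribution of $\lambda_j+\ZZ_{\geq0}$ to \eqref{eq:I}. It is $q^{\lambda_j}$ times a polynomial in $\tau$ whose coefficients are holomorphic at $q=0$. So the periodic function $q^{-L}F$ grows at most polynomially in $\im\tau$, and it is holomorphic at $q=0$. To see that $F\neq0$, take $\phi$ with $\phi(\lambda_1)\neq0$. If $\lambda_1$ is simple, the coefficient of $q^{\lambda_1}$ in $I(\phi)$ is $\gamma_1\phi(\lambda_1)\neq0$. If $\lambda_1$ has multiplicity $\mu>1$, then $2\lambda_1\notin\ZZ$ and $c$ has a pole of order $\mu$ at $\lambda_1$. That coefficient is then a polynomial in $\tau$ of degree $\mu-1$.

For (2), the $\phi_j$ are a basis of $\cA_d$ with $\phi_j(\lambda_j)=1$ and $\phi_j(\lambda_l)=0$ for $l\neq j$. Thus $I(\phi_j)=\gamma_jy_j$ and $\sS\phi_j=\sum_l(\sS\phi_j)(\lambda_l)\phi_l$. Take the basis of $\cA_d^*$ dual to the $\phi_j/\gamma_j$.

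For (3), we first show that $\delta^nF$, which has weight $-1$, has at most a simple pole at $\zeta$. Suppose that it has a pole of order $\nu\geq1$. Then $G=\delta^{d-1}F$ has a pole of order $\nu'=\nu+\lfloor\frac32(d-1-n)\rfloor$, and the $\delta^lF$ with $l<d-1$ have poles of smaller order. Since $DE_4=-\frac13E_6$, the leading term of $E_4DG$ at $\zeta$ is that of $\frac{\nu'}3E_6G$. Equation \eqref{eq:MLDE} forces $\nu'=-3p$, and by \eqref{eq:12tr}
\[
 -3p=\tfrac32(d-n)-\tfrac{3+\veps}4=1+\lfloor\tfrac32(d-1-n)\rfloor.
\]
So $\nu=1$. The operator $\delta$ turns any pole into a pole of order at least two. It follows that $F_0,\ldots,F_n$ are holomorphic and that $F$ has at most a simple pole.

Put $F_d=\cL F=0$. For $n<l<d$, equation \eqref{eq:intertwine} gives
\[
 \delta F_l=F_{l+1}-b_l\,\pi_{\veps_{l+1}}F,
\]
where $b_l$ is the remainder in the division defining $Q_l$. By descending induction the right side has at most a simple pole, so $F_l$ is holomorphic. Thus all $F_l$ lie in $M(\rho,L)$, and their weights are as stated. The sum of these weights is
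\[
 \tfrac{1+\kappa}2+3+6(d-1-n)-\tfrac{1+\veps}2=12\Tr(L).
\]

We conclude with the usual determinant criterion (compare \cite{Gannon,LWZ}). Each $F_l$ is obtained from $F$ by a differential operator of order exactly $l$. The coordinates of $F$ are linearly independent, so their Wronskian is nonzero, and hence so is $\det(F_0,\ldots,F_{d-1})$. The determinant of any $d$ forms in $M(\rho,L)$, divided by $\eta^{24\Tr(L)}$, lies in $M(1)$. For $F_0,\ldots,F_{d-1}$ this quotient has weight zero, so it is a nonzero constant. By Cramer's rule the $F_l$ are a basis.
\end{proof}

\section{Ranks four and five}
\label{s:rank4}

By Proposition \ref{p:range}, Theorem \ref{t:main} applies to every irreducible representation of rank at most five. In ranks four and five it gives the following data for normalized pairs.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|r|c|l}
d&n&12\Tr(L)&\kappa&(12\alpha,12\beta)&\text{weights}\\ \hline
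4&0&20&-1&(1,7)&3,5,5,7\\
4&1&16&1&(-1,5)&1,3,5,7\\
4&2&8&-1&(1,7)&-1,1,3,5\\
4&3&4&1&(-1,5)&-1,1,1,3\\ \hline
5&0&27&-1&(1,5)&3,5,5,7,7\\
5&1&21&1&(-1,7)&1,3,5,5,7\\
5&2&15&-1&(1,5)&-1,1,3,5,7\\
5&3&9&1&(-1,7)&-1,1,1,3,5\\
5&4&3&-1&(1,5)&-1,-1,1,1,3
\end{array}
\]
In rank four we recover the two cases of \cite{FM}: the \emph{cyclic} case, with weights $k_1,k_1+2,k_1+4,k_1+6$ and $k_1=3\Tr(L)-3$, and the \emph{noncyclic} case, with weights $k_1,k_1+2,k_1+2,k_1+4$ and $k_1=3\Tr(L)-2$. One series solves both.

\begin{cor}
\label{c:rank4}
Let $\rho$ be irreducible of rank four, and let $L$ be any choice of exponents. Put $a=k_1+1$ in the cyclic case and $a=k_1-3$ in the noncyclic case. Let $F$ be defined by \eqref{eq:I}, with $\kappa=-1$, $\alpha=\frac1{12}$, $\beta=\frac7{12}$ and with $\lambda_j$ the eigenvalues of $L-\frac a{12}$. Then $M_{k_1}(\rho,L)$ is spanned by $\eta^{2a}F$ in the cyclic case and by $\eta^{2a}E_4F$ in the noncyclic case.
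\end{cor}
\begin{proof}
The determinant of the basis in Theorem \ref{t:main} has no zeros on $\uhp$, so the values of the basis at $\zeta$ are linearly independent. The transformation law under $R$ shows that the value at $\zeta$ of a form of weight $k$ lies in the eigenspace of $\rho(R)$ for $\xi^{-k}$. After twisting by $\chi^{-a}$ the weights are $-1,1,3,5$ or $3,5,5,7$. So $-1$ is a simple eigenvalue, and the twisted pair is normalized with $n=2$ or $n=0$. The form of least weight is $F_0$ in both cases.
\end{proof}

The formula in the introduction follows from $4^m(\lambda+\frac1{12})_m(\lambda+\frac7{12})_m=(2\lambda+\frac16)_{2m}$.

\begin{ex}
The characters of the Virasoro minimal model of type $(2,9)$ have exponents $\frac1{36}(23,11,3,-1)$ and fall under the cyclic case with $k_1=0$. Here $\lambda=(\frac59,\frac29,0,-\frac19)$, and \eqref{eq:y} gives
\[
 \eta^2y_3=\eta^2\left(f_0^-+3f_1^--231f_2^-+\cdots\right)=q^{1/12}(1+q+2q^2+\cdots).
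\]
This agrees with the known product $q^{1/12}\prod(1-q^m)^{-1}$, taken over $m\not\equiv0,\pm3\pmod9$. After multiplication by $\chi(S)=-i$, Theorem \ref{t:main}(2) gives $-0.4285\ldots$ for the first diagonal entry of the $S$-matrix. The known value is $-\frac23\sin\frac{2\pi}9$.
\end{ex}

\section{Arbitrary irreducible representations}
\label{s:general}

Now let $\rho$ be any irreducible representation. Choose an eigenvalue of $\rho(R)$ and twist so that it is $-1$; then $\rho$ is odd. Let $V_0$ be its eigenspace and let $r=\dim V_0$. If $d\geq3$ we can arrange that $r\leq d/3$, since three eigenvalues occur by the proof of Proposition \ref{p:range}.

For $k\equiv\pm1\pmod6$, let $\cM_k$ be the space of meromorphic forms of weight $k$ for $(\rho,L)$ whose polar part at $\zeta$ has values in $V_0$. For $a\in6\ZZ$ put $\cN_a=\cM_{a-1}\oplus\cM_{a+1}$.

Suppose that the component of a form of odd weight $k$ in the $\omega$-eigenspace of $\rho(R)$ has order $m$ at $\zeta$. The transformation law under $R$ gives $\xi^{-2m}=\xi^k\omega$. Hence
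\begin{equation}
\label{eq:orders}
 \omega=-1\quad\text{if and only if}\quad m\equiv k\pmod3.
\end{equation}
In weights $k\equiv3\pmod6$, holomorphic components outside $V_0$ must therefore vanish at $\zeta$. It follows that $\delta$ and $\Theta$ act on $\cN_a$.

\begin{lem}
\label{l:vanishing}
Every vector of $V$ is the leading coefficient of an element of $\cM_k$. If $\nu\equiv-k\pmod3$ is large, then every vector of $V_0$ is the coefficient of $(\tau-\zeta)^{-\nu}$ in an element of $\cM_k$ with a pole of order at most $\nu$.
\end{lem}
\begin{proof}
By \cite{CF}, $M_k(\rho,L)$ is the space of sections of a vector bundle $\cV_k(\rho,L)$ on the compact modular orbifold, whose canonical bundle is $\cO(-10)$. Enlarge it to a bundle $\cW_{k,\nu}$ by allowing poles of order at most $\nu$ at $\zeta$ in the $V_0$-component. By Serre duality, $H^1(\cW_{k,\nu})$ is dual to the space of $G\in M_{-k-10}(\rho^\vee,-L^t)$ whose pairing with each vector of $V_0$ vanishes to order at least $\nu$ at $\zeta$. These finite dimensional spaces decrease with $\nu$. Their intersection is zero, since the coordinates of a nonzero $G$ are linearly independent. So $H^1(\cW_{k,\nu})=0$ for large $\nu$. The two assertions now follow from the cohomology sequences of the inclusions $\Delta\cW_{k-12,\nu}\subseteq\cW_{k,\nu}$ and $\cW_{k,\nu-3}\subseteq\cW_{k,\nu}$.
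\end{proof}

\begin{thm}
\label{t:general}
Let $\rho$ and $r$ be as above, and let $L$ be a choice of exponents.
\begin{enumerate}
\item There are forms $G_1,\ldots,G_r$, of weights $\kappa_j=\pm1$, such that the $\delta^lG_j$ with $l\geq0$ are a basis of $\cN_0$ over $\CC$. Those without poles are a basis of $M_{-1}(\rho,L)\oplus M_1(\rho,L)$. Those of weight $-1$ with at most a simple pole give, on multiplication by $E_4$, a basis of $M_3(\rho,L)$.
\item There are signs $\veps_1,\ldots,\veps_r$ and an $r\times r$ polynomial matrix $P(x)$ with $\det P(x)=\det(x-L)$, such that
\[
 \pi_{\veps_l}\sum_jP_{jl}(\Theta)G_j=0\qquad(1\leq l\leq r).
\]
\item Suppose that no two eigenvalues of $L$ differ by a nonzero integer, and that none lies in $\frac12\ZZ_{\leq0}$. Let $C$ be the $d\times r$ matrix of leading coefficients of the $G_j$, and put
\begin{align*}
 \Psi(x)&=\frac{1728}{2x(2x+1)}\diag\left(\kappa_jx-\tfrac1{12}\right)P(-x)\\
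 &\qquad\times\diag\left(\veps_l(x+\tfrac12)+\tfrac1{12}\right)P(x+1)^{-1},\\
 Y(x)&=\sum_{m\geq0}\Psi(x)\Psi(x+1)\cdots\Psi(x+m-1)\diag\left(f^{\kappa_j}_{x+m}\right).
\end{align*}
Then there is an identity of $q$-expansions
\[
 (G_1,\ldots,G_r)=\sum_\lambda\Res_{x=\lambda}\ (x-L)^{-1}C\,Y(x),
\]
where $\lambda$ runs over the distinct eigenvalues of $L$.
\end{enumerate}
\end{thm}
\begin{proof}
The $V_0$-component of a nonzero homogeneous element of $\cN_0$ is nonzero, by irreducibility. Call its order at $\zeta$ the \emph{order} of the element. By \eqref{eq:orders} it is congruent to the weight modulo $3$. For $3\nmid m$, let $W_m\subseteq V_0$ consist of $0$ and the first Laurent coefficients of the $V_0$-components of the elements of order $m$. The operator $\delta$ lowers the order to the next integer not divisible by $3$, and it multiplies this coefficient by a nonzero scalar. So the subspaces $W_m$ increase as $m$ decreases. They equal $V_0$ for $m\ll0$ by Lemma \ref{l:vanishing}. They vanish for $m\gg0$, because elements of positive order lie in the finite dimensional spaces $M_{\pm1}(\rho,L)$.

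Choose a basis of $V_0$ adapted to this filtration, and lift each basis vector to an element $G_j$ of the largest possible order. For each $m$, the $\delta^lG_j$ of order $m$ then give a basis of $W_m$. Comparing first coefficients shows that the $\delta^lG_j$ are independent, and that a homogeneous element of order $m$ is a combination of those of order at least $m$. Finally, by \eqref{eq:orders}, $E_4^{-1}M_3(\rho,L)$ consists of the elements of $\cM_{-1}$ with at most a simple pole. This proves (1).

Since $\Theta=\delta+\frac k{12}$ in weight $k$, the $G_j$ are a basis of $\cN_0$ over $\CC[\Theta]$. In the same way $\cN_{-6}$ has a homogeneous basis $G'_1,\ldots,G'_r$ over $\CC[\Theta]$. Write $-6-\veps_l$ for the weight of $G'_l$. Consider the sequence
\[
 0\longrightarrow\cN_{-6}\stackrel\iota\longrightarrow\cN_0\stackrel\ell\longrightarrow V\longrightarrow0,
\]
where $\iota G=(\pi_-G,-\pi_+G)$ and $\ell$ is the sum of the leading coefficients of the two entries. Clearly $\ell\iota=0$, and $\ell$ is onto by Lemma \ref{l:vanishing}. From $E_4^3-E_6^2=1728\Delta$ we get
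\begin{equation}
\label{eq:piiota}
 \pi_\veps\iota G=1728\,\veps\Delta G_\veps,
\end{equation}
so $\iota$ is injective. If $\ell H=0$, then $(-\pi_-H,\pi_+H)/(1728\Delta)$ lies in $\cN_{-6}$ and maps to $H$. The sequence is therefore exact.

We have $\ell\Theta=L\ell$, and \eqref{eq:intertwine} gives $\Theta\iota=-\iota\Theta$. Thus the elements
\[
 \iota G'_l=\sum_jP_{jl}(\Theta)G_j
\]
are a basis of $\ker\ell$ over $\CC[\Theta]$, and the matrix $P$ so defined presents $V$ as a $\CC[x]$-module with $x$ acting as $L$. After rescaling $G'_1$ we have $\det P(x)=\det(x-L)$. The differential equations in (2) follow from \eqref{eq:piiota} and the homogeneity of $G'_l$.

For (3), let $\cL$ send a row vector $(y_j)$ to the row vector with entries $\eta^{-12}\pi_{\veps_l}\sum_jP_{jl}(\Theta)y_j$, and let it act on matrices row by row. By Lemma \ref{l:contiguity} the series for $\cL Y$ telescopes, leaving
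\[
 \cL Y(x)=P(x)\diag\left(f^{\veps_l}_{x-\frac12}\right).
\]
By the hypothesis on $L$, the $q$-expansion coefficients of $Y(x)$ and of $f^\pm_{x-1/2}$ are holomorphic in $x$ at the eigenvalues of $L$. The matrix $(x-L)^{-1}CP(x)$ is polynomial, because the columns $C_j$ of $C$ satisfy $\sum_jP_{jl}(L)C_j=\ell\iota G'_l=0$. So the sum of residues is annihilated by $\cL$, and it has the form $q^L(C+O(q))$.

If it were different from $(G_1,\ldots,G_r)$, the difference would have a first nonzero term $q^{L+m}(v_1,\ldots,v_r)$ with $m\geq1$, and $\sum_jP_{jl}(L+m)v_j=0$ for all $l$. The operators $P_{jl}(L+m)$ commute, and $(\det P)(L+m)$ is invertible by hypothesis. Hence every $v_j$ is zero, a contradiction.
\end{proof}

\begin{rmk}
Twisting by powers of $\chi^6$ does not change $\rho(R)$, so by \eqref{eq:twist} part (1) describes $M_k(\rho,L)$ in every weight. The hypothesis of part (3) holds for the cuspidal exponents, whose real parts lie in $(0,1]$. It therefore places no restriction on $\rho$. When $r=1$ the matrix $P$ is determined by its determinant, which explains why the formulas of Theorem \ref{t:main} involve only the exponents.
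\end{rmk}

\end{document}
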